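\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Local time of the Rosenblatt process]{A short proof of the H\"older
conditions for the local time of the Rosenblatt process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be the Rosenblatt process with Hurst index $H\in(1/2,1)$. Kerchev,
Nourdin, Saksman and Viitasaari showed that its local time is jointly continuous
and satisfies local and uniform H\"older conditions. We give a short,
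self-contained proof of their theorem, with the improved logarithmic exponent of
Sottinen, S\"onmez and Viitasaari. In place of spectral analysis, we test a
quadratic form on four bump functions in each time interval. In place of
chaining, we bound the moments of the maximum of the local time directly.
\end{abstract}

\maketitle

\section{Introduction}

The Rosenblatt process $Z=(Z_t)_{t\ge0}$ is the simplest non-Gaussian limit in
the non-central limit theorems for long-range dependent sequences \cite{DM,Ta}.
Fix its Hurst index $H\in(1/2,1)$, and let $Z_G$ be the Gaussian random spectral
measure with control measure $G(dx)=|x|^{-H}dx$. Then $Z$ is given by the double
Wiener--It\^o integral
\begin{equation}\label{eq:def}
Z_t=\int_{\R^2}\Big(\int_0^t e^{is(x+y)}\,ds\Big)Z_G(dx)Z_G(dy),
\end{equation}
in which the diagonals $x=\pm y$ are omitted. We take the version with
continuous paths.

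We need two classical facts. First, $Z$ is self-similar with stationary
increments: for $a\ge0$ and $\lambda>0$,
\begin{equation}\label{eq:sssi}
(Z_{a+\lambda t}-Z_a)_{t\ge0}\overset{d}{=}(\lambda^HZ_t)_{t\ge0}.
\end{equation}
Second, double integrals can be diagonalized; see \cite{DM} or
\cite[Proposition 2.7.13]{NP}. If $K\in L^2(G\otimes G)$ and
$K(x,y)=K(y,x)=\overline{K(-x,-y)}$, then
\begin{equation}\label{eq:diag}
\int_{\R^2}K(x,y)\,Z_G(dx)Z_G(dy)\overset{d}{=}\sum_{k\ge1}\lambda_k(X_k^2-1).
\end{equation}
Here the $X_k$ are independent standard normal variables, and the $\lambda_k$
are the eigenvalues, with multiplicity, of the self-adjoint Hilbert--Schmidt
operator $Af(x)=\int K(x,-y)f(y)\,G(dy)$ on $L^2(G)$.

The local time $L(\cdot,J)$ of $Z$ on a compact interval $J\subset[0,\infty)$ is
the density of the occupation measure, that is,
\begin{equation}\label{eq:occ}
\int_Jf(Z_t)\,dt=\int_\R f(x)L(x,J)\,dx,\qquad f\in C_c^\infty(\R).
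\end{equation}
We write $L^*(J)=\sup_xL(x,J)$. Berman \cite{Be69,Be73} showed how to study
local times through the characteristic function of the increments, and Xiao
\cite{Xi} obtained H\"older conditions for $L^*$ for a large class of Gaussian
fields. For the Rosenblatt process, existence of the local time is due to
Shevchenko \cite{Sh}. Joint continuity and H\"older conditions are the main
theorem of Kerchev, Nourdin, Saksman and Viitasaari \cite[Theorem 1.4]{KNSV}.
Their proof uses a weighted inequality for the Hilbert transform, eigenvalue
asymptotics for the Riesz potential, the Garsia--Rodemich--Rumsey inequality and
a chaining argument.

Sottinen, S\"onmez and Viitasaari \cite{SSV} later derived such results from a
general condition on the characteristic function, modelled on one of Boufoussi
and Nachit \cite{BN}. They verified it for $Z$, and so lowered the logarithmic
exponent from $2H$ to $H$. Their general theorem passes through moments of the
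local time at a point, moments of its increments, randomly shifted versions of
both, and a tail bound for the oscillation of the path. It is extended to
potentials of occupation measures in \cite{HTV}. Malliavin calculus gives smooth
joint densities for $Z$ \cite{LNNT} and for all Hermite processes \cite{Mo},
with constants that depend on the number of time points.

The purpose of this note is to give a short proof that uses no result from these
papers. It rests on the following form of local nondeterminism, which is a
variant of the condition in \cite{BN,SSV}.

\begin{proposition}\label{prop:lnd}
There is $c>0$, depending only on $H$, such that for all $n\ge1$, all
$0\le t_0<\dots<t_n$ and all $\xi\in\R^n$,
\[
\Big|\E\exp\Big(i\sum_{j=1}^n\xi_j(Z_{t_j}-Z_{t_{j-1}})\Big)\Big|
\le\prod_{j=1}^n\frac1{1+c\,\xi_j^2(t_j-t_{j-1})^{2H}}.
\]
\end{proposition}

From it we deduce the main theorem.

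\begin{theorem}\label{thm:main}
Almost surely, $Z$ has a local time such that $(x,t)\mapsto L(x,[0,t])$ is
continuous on $\R\times[0,\infty)$. There are constants $\kappa,C_1,C_2$,
depending only on $H$, with the following properties. For every compact interval
$J\subset[0,\infty)$ and every $p\ge1$,
\begin{equation}\label{eq:moments}
\|L^*(J)\|_{L^p(\Omega)}\le\kappa\,p^H|J|^{1-H}.
\end{equation}
For every $s>0$, almost surely,
\begin{equation}\label{eq:local}
\limsup_{r\to0}\frac{L^*([s-r,s+r])}{r^{1-H}(\log\log r^{-1})^H}\le C_1.
\end{equation}
For every compact interval $I\subset(0,\infty)$, almost surely,
\begin{equation}\label{eq:uniform}
\limsup_{r\to0}\,\sup_{s\in I}\frac{L^*([s-r,s+r])}{r^{1-H}(\log r^{-1})^H}\le C_2.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.4]{KNSV}, where the logarithms carry the exponent
$2H$. As in the proof given there, the null set in \eqref{eq:local} may depend
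on $s$. The irregularity of the paths follows in the usual way.

\begin{corollary}\label{cor:osc}
Let $M(s,r)=\sup_{|t-s|\le r}|Z_t-Z_s|$. For every $s>0$ and every compact
interval $I\subset(0,\infty)$, almost surely,
\[
\liminf_{r\to0}\frac{M(s,r)}{r^H(\log\log r^{-1})^{-H}}\ge\frac1{C_1},\qquad
\liminf_{r\to0}\,\inf_{u\in I}\frac{M(u,r)}{r^H(\log r^{-1})^{-H}}\ge\frac1{C_2}.
\]
In particular, almost surely $Z$ is differentiable at no point of $(0,\infty)$.
\end{corollary}

Two changes shorten the proof. As in \cite{KNSV}, we bound from below the
singular values of the operator $A$ attached to a linear combination of
increments. In \cite{KNSV} this operator is localized to one time interval at a
time, and the whole singular value sequence is estimated. We compress it to a
diagonal matrix that sees all the intervals at once, and we need only four
entries per interval. Next, we estimate the supremum norm of each dyadic
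frequency block of the occupation measure. This gives existence, continuity in
space and \eqref{eq:moments} together, and only the Borel--Cantelli lemma and
Kolmogorov's criterion are needed afterwards.

The tools themselves are known. Testing against bump functions is a classical
route to Gaussian local nondeterminism \cite{Pi}, \cite[Chapter 18]{Kah}. Dyadic
blocks combined with a Bernstein--Nikol'skii inequality are a standard
substitute for chaining; see for instance \cite{GIP}. The computation in
Lemma~\ref{lem:int} is a version of Berman's, with the exponential weight in
time that is customary for intersection local times \cite{Ch}.

Proposition~\ref{prop:lnd} is proved in Section~\ref{sec:fourier}. The moment
bound and joint continuity are obtained in Section~\ref{sec:moments}, and the
H\"older conditions in Section~\ref{sec:proofs}. Section~\ref{sec:lemmas}
contains the proofs of four short lemmas used on the way.

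\section{Decay of the Fourier transform}\label{sec:fourier}

We state two lemmas and deduce Proposition~\ref{prop:lnd} from them. Throughout,
$\widehat f(\xi)=\int e^{-i\xi x}f(x)\,dx$, and $C$ denotes a constant that
depends only on $H$ and may change from line to line.

Fix $t_0<\dots<t_n$ and $\xi$ as in the proposition, and put
\[
Q=\sum_{j=1}^n\xi_j(Z_{t_j}-Z_{t_{j-1}}),\qquad
g=\sum_{j=1}^n\xi_j\one_{(t_{j-1},t_j)}.
\]
By \eqref{eq:def}, $Q$ is the double integral of the kernel
$K(x,y)=\int g(s)e^{is(x+y)}ds$. Let $A$ be the corresponding operator on
$L^2(G)$. The first lemma says that any diagonal compression of $A$ bounds the
characteristic function.

\begin{lemma}\label{lem:compress}
Let $F:\mathbb C^N\to L^2(G)$ be linear with $\|F\|\le1$. If $F^*AF$ is diagonal
with entries $a_1,\dots,a_N$, then
$|\E e^{iQ}|\le\prod_{l=1}^N(1+4a_l^2)^{-1/4}$.
\end{lemma}

The second gives coordinates in which $A$ acts as multiplication by $g$.

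\begin{lemma}\label{lem:test}
For $\varphi\in C_c^\infty(\R)$ let
$T\varphi(y)=(2\pi)^{-1}|y|^H\widehat\varphi(-y)$. There is $c_H>0$ such that,
for all $\varphi,\psi\in C_c^\infty(\R)$,
\begin{align}
\langle AT\varphi,T\psi\rangle_{L^2(G)}
&=\int_\R g(s)\varphi(s)\overline{\psi(s)}\,ds,\label{eq:form}\\
\|T\varphi\|_{L^2(G)}^2
&=c_H\int_{\R^2}\frac{|\varphi(s)-\varphi(t)|^2}{|s-t|^{1+H}}\,ds\,dt.\label{eq:norm}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lnd}]
Fix a real $\varphi\in C_c^\infty(0,1)$ with $\|T\varphi\|^2=1/2$, and let
$b=\int\varphi^2>0$. For an interval $\Delta=(a,a+\ell)$ put
$\varphi_\Delta(s)=\ell^{(H-1)/2}\varphi((s-a)/\ell)$. By \eqref{eq:norm} and a
change of variables,
\[
\|T\varphi_\Delta\|^2=\tfrac12,\qquad\int\varphi_\Delta^2=b\,\ell^H.
\]
Cut each $(t_{j-1},t_j)$ into four equal intervals. Let $\Delta$ run over the
resulting $4n$ intervals, and define $Fz=\sum_\Delta z_\Delta T\varphi_\Delta$
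for $z\in\mathbb C^{4n}$.

The $\varphi_\Delta$ have disjoint supports. So for any $s$ and $t$, at most two
of the differences $\varphi_\Delta(s)-\varphi_\Delta(t)$ are nonzero, and
\[
\Big|\sum_\Delta z_\Delta\big(\varphi_\Delta(s)-\varphi_\Delta(t)\big)\Big|^2
\le2\sum_\Delta|z_\Delta|^2\,|\varphi_\Delta(s)-\varphi_\Delta(t)|^2.
\]
By \eqref{eq:norm}, this gives $\|Fz\|^2\le\sum_\Delta|z_\Delta|^2$. By
\eqref{eq:form}, the matrix $F^*AF$ is diagonal, and its entries are the numbers
$4^{-H}b\,\xi_j(t_j-t_{j-1})^H$, each repeated four times.
Lemma~\ref{lem:compress} gives the result with $c=4^{1-2H}b^2$.
\end{proof}

\section{Moment estimates and joint continuity}\label{sec:moments}

Let $\beta=1/H-1>0$, and split the frequencies into the blocks
\[
D_0=[-1,1],\qquad D_k=\{\xi:2^{k-1}<|\xi|\le2^k\},\quad k\ge1.
\]
For an even integer $n\ge2$, let $\Xi=\{\xi\in\R^n:\xi_1+\dots+\xi_n=0\}$. We
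give $\Xi$ the measure $d\xi=d\xi_2\cdots d\xi_n$, which is invariant under
permutations of the coordinates. We write $C_0(\R)$ for the space of continuous
functions vanishing at infinity, with the supremum norm $\|\cdot\|_\infty$.

We need an inequality of Nikol'skii type, and an integral estimate that follows
from Proposition~\ref{prop:lnd}.

\begin{lemma}\label{lem:nik}
Let $v$ be bounded, measurable and zero outside $[-R,R]$, with
$v(-\xi)=\overline{v(\xi)}$. Then
$f(x)=(2\pi)^{-1}\int e^{i\xi x}v(\xi)\,d\xi$ is a real function in $C_0(\R)$,
and for every even $n\ge2$,
\[
\|f\|_\infty^n\le nR\int_\Xi v(\xi_1)\cdots v(\xi_n)\,d\xi.
\]
\end{lemma}

\begin{lemma}\label{lem:int}
For every even $n\ge2$ and every $k\ge0$,
\[
\int_{\Xi\cap D_k^n}\int_{[0,n]^n}
\Big|\E\exp\Big(-i\sum_{j=1}^n\xi_jZ_{t_j}\Big)\Big|\,dt\,d\xi
\le(Cn)^n\,2^{-k\beta n/2}.
\]
\end{lemma}

\begin{theorem}\label{thm:moments}
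Let $J\subset[0,\infty)$ be a compact interval. Almost surely there is a
function $L(\cdot,J)\in C_0(\R)$ satisfying \eqref{eq:occ}, and
\eqref{eq:moments} holds.
\end{theorem}

\begin{proof}
Given $p\ge1$, let $n$ be the smallest even integer with
$n\ge\max(p,4/\beta)$, so that $n\le Cp$. We first treat $J=[0,n]$. Put
\[
\nu(\xi)=\int_0^ne^{-i\xi Z_t}\,dt,\qquad
L_k(x)=\frac1{2\pi}\int_{D_k}e^{i\xi x}\nu(\xi)\,d\xi.
\]
Apply Lemma~\ref{lem:nik} to $v=\nu\one_{D_k}$ with $R=2^k$, take expectations,
and use Fubini's theorem and Lemma~\ref{lem:int}. Since $\beta n/4\ge1$, we get
\[
\E\|L_k\|_\infty^n\le n2^k(Cn)^n2^{-k\beta n/2}\le\big(Cn\,2^{-k\beta/4}\big)^n.
\]
By Minkowski's inequality, $\sum_k\|L_k\|_\infty$ has $L^n(\Omega)$-norm at most
$Cn$. Hence $L=\sum_kL_k$ converges in $C_0(\R)$ almost surely. For
$f\in C_c^\infty(\R)$, Fourier inversion gives
\[
\int_\R fL=\lim_{m\to\infty}\frac1{2\pi}\int_{|\xi|\le2^m}\widehat f(-\xi)\nu(\xi)\,d\xi
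=\int_0^nf(Z_t)\,dt.
\]
Thus $L=L(\cdot,[0,n])$ and $\|L^*([0,n])\|_{L^n(\Omega)}\le Cn$.

Now let $J=[a,a+\lambda n]$ with $\lambda>0$. By \eqref{eq:sssi}, the process
$\lambda^{-H}(Z_{a+\lambda t}-Z_a)$ has the law of $Z$. If $\widetilde L$ is its
local time on $[0,n]$, then
\[
L(x,J)=\lambda^{1-H}\widetilde L\big(\lambda^{-H}(x-Z_a)\big)
\]
satisfies \eqref{eq:occ}. A continuous density is unique, so this function does
not depend on $n$. Finally,
\[
\|L^*(J)\|_{L^p(\Omega)}\le Cn\lambda^{1-H}=Cn^H|J|^{1-H}\le\kappa\,p^H|J|^{1-H}.
\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:joint}
Almost surely, $L(\cdot,J)\in C_0(\R)$ exists for all compact intervals
$J\subset[0,\infty)$ simultaneously, and $(x,t)\mapsto L(x,[0,t])$ is
continuous.
\end{corollary}

\begin{proof}
Let $\Lambda_t=L(\cdot,[0,t])$. For $s<t$, uniqueness gives
$\Lambda_t-\Lambda_s=L(\cdot,[s,t])$ almost surely. So by \eqref{eq:moments},
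\[
\E\|\Lambda_t-\Lambda_s\|_\infty^p\le(\kappa p^H)^p\,|t-s|^{(1-H)p}.
\]
By Kolmogorov's criterion, a process with values in a complete metric space has
a continuous version if such a bound holds with an exponent greater than $1$
\cite[Theorem 3.23]{Kal}. Taking $p>1/(1-H)$, we obtain a version of $\Lambda$
that is continuous in $C_0(\R)$. Outside one null set it satisfies
\eqref{eq:occ} on $[0,t]$ for all rational $t$, and hence for all $t$ by
continuity. Put $L(\cdot,[s,t])=\Lambda_t-\Lambda_s$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove \eqref{eq:local} and \eqref{eq:uniform}. Local times are
nonnegative and additive, so $L^*(J)$ increases with $J$. By \eqref{eq:moments}
and Markov's inequality,
\begin{equation}\label{eq:tail}
\PP\big(L^*(J)>e\kappa\,p^H|J|^{1-H}\big)\le e^{-p},\qquad p\ge1.
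\end{equation}
For small $r>0$, let $k=k(r)$ be the integer with $2^{-k-1}<r\le2^{-k}$.

Fix $s>0$, and apply \eqref{eq:tail} to $[s-2^{-k},s+2^{-k}]$ with $p=2\log k$,
for large $k$. Since $\sum k^{-2}<\infty$, the Borel--Cantelli lemma shows that
almost surely, for all small $r$,
\[
L^*([s-r,s+r])\le e\kappa\,(2\log k)^H(4r)^{1-H}.
\]
As $\log k\sim\log\log r^{-1}$, this proves \eqref{eq:local}.

Next choose an integer $N$ with $I\subset(0,N]$. Apply \eqref{eq:tail} with
$p=k$ to the intervals $[j2^{-k},(j+3)2^{-k}]$, $0\le j<N2^k$. For small $r$,
every $[s-r,s+r]$ with $s\in I$ lies in one of them. Since
$\sum N2^ke^{-k}<\infty$, almost surely, for all small $r$,
\[
\sup_{s\in I}L^*([s-r,s+r])\le e\kappa\,k^H(6r)^{1-H}.
\]
As $k\le\log_2r^{-1}$, this proves \eqref{eq:uniform}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:osc}]
The function $L(\cdot,[s-r,s+r])$ has integral $2r$ and vanishes outside an
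interval of length $2M(s,r)$. Hence $M(s,r)\ge r/L^*([s-r,s+r])$, and both
bounds follow from Theorem~\ref{thm:main}. The second, applied to $I=[1/m,m]$
for all integers $m\ge2$, shows that almost surely $M(u,r)/r\to\infty$ as
$r\to0$ for every $u>0$.
\end{proof}

\section{Proofs of the lemmas}\label{sec:lemmas}

\subsection{Operator estimates}

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
Let $\mu_1(A)\ge\mu_2(A)\ge\cdots$ be the singular values of $A$, that is, the
moduli of its eigenvalues. Since
$|\E e^{i\lambda X_1^2}|=(1+4\lambda^2)^{-1/4}$, formula \eqref{eq:diag} gives
\[
|\E e^{iQ}|=\prod_{k\ge1}\big(1+4\mu_k(A)^2\big)^{-1/4}.
\]
For any compact operator, $\mu_k(A)=\inf\{\|A-B\|:\rank B<k\}$
\cite[Chapter II, \S2]{GK}. As $\rank F^*BF\le\rank B$ and
$\|F^*(A-B)F\|\le\|A-B\|$, we have $\mu_k(F^*AF)\le\mu_k(A)$. The singular
values of $F^*AF$ are the $|a_l|$, so it suffices to keep the first $N$ factors
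of the product.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
We have $T\varphi\in L^1(G)\cap L^2(G)$, and Fourier inversion gives
\[
\int_\R e^{-isy}\,T\varphi(y)\,G(dy)=\varphi(s).
\]
Hence $AT\varphi(x)=\int g(s)\varphi(s)e^{isx}ds$ by Fubini's theorem. Pairing
with $T\psi$ and using the same identity for $\psi$ yields \eqref{eq:form}.

Next, $\|T\varphi\|^2=(2\pi)^{-2}\int|y|^H|\widehat\varphi(y)|^2dy$. By
Plancherel's theorem, the double integral in \eqref{eq:norm} equals
\[
\frac1{2\pi}\int_\R|\widehat\varphi(y)|^2
\int_\R\frac{|e^{ihy}-1|^2}{|h|^{1+H}}\,dh\,dy.
\]
By scaling, the inner integral is $|y|^H$ times a finite positive constant.
\end{proof}

\subsection{Integral estimates}

\begin{proof}[Proof of Lemma~\ref{lem:nik}]
The function $f$ is real by the symmetry of $v$. It lies in $C_0(\R)\cap L^2(\R)$
because $v\in L^1\cap L^2$. So $f^n$ is nonnegative and integrable. Moreover
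$f^n(x)=(2\pi)^{-n}\int e^{i\xi x}h(\xi)\,d\xi$, where the $n$-fold convolution
$h=v*\dots*v$ is continuous and vanishes outside $[-nR,nR]$. Thus $h$ is a
positive multiple of the Fourier transform of a nonnegative function, and
$|h|\le h(0)$. It follows that $\|f\|_\infty^n\le nR\,h(0)$, and $h(0)$ is the
integral in the statement.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:int}]
By symmetry we may restrict to $t_1<\dots<t_n$ and multiply by $n!$. For
$1\le j\le n-1$ put $u_j=t_{j+1}-t_j$ and $\eta_j=\xi_{j+1}+\dots+\xi_n$. Both
changes of variables have Jacobian $1$, and on $\Xi$,
\[
\sum_{j=1}^n\xi_jZ_{t_j}=\sum_{j=1}^{n-1}\eta_j(Z_{t_{j+1}}-Z_{t_j}).
\]
Apply Proposition~\ref{prop:lnd}, insert the factor
$e^{n-u_1-\dots-u_{n-1}}\ge1$, and integrate over $t_1\in[0,n]$ and
$u_j\in(0,\infty)$. The integral in the lemma is then at most
\begin{equation}\label{eq:w}
n!\,n\,e^n\int_{E_k}\prod_{j=1}^{n-1}w(\eta_j)\,d\eta,\qquad
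w(\zeta)=\int_0^\infty\frac{e^{-u}\,du}{1+c\,\zeta^2u^{2H}},
\end{equation}
where $E_k$ is the image of $\Xi\cap D_k^n$ in the variables $\eta$. Since
$2H>1$, scaling gives $w(\zeta)\le\min(1,C|\zeta|^{-1/H})$. Since $H<1$, it
follows that
\[
\int_\R w\le C,\qquad\int_{|\zeta|>R}w\le CR^{-\beta}\quad(R>0).
\]
The first bound settles the case $k=0$, because $n!\,n\,e^n\le(Cn)^n$.

For $k\ge1$, split the variables into the $n/2$ groups
\[
(\eta_1,\eta_2),\ \dots,\ (\eta_{n-3},\eta_{n-2}),\ (\eta_{n-1}).
\]
On $E_k$, the numbers $\eta_j-\eta_{j+1}=\xi_{j+1}$ and $\eta_{n-1}=\xi_n$
exceed $2^{k-1}$ in modulus. So every group contains a variable of modulus
greater than $2^{k-2}$, and contributes a factor of at most $C2^{-k\beta}$. The
integral over $E_k$ in \eqref{eq:w} is therefore at most
$(C2^{-k\beta})^{n/2}$.
\end{proof}

\begin{remark}
Although we do not need it, the key estimate \cite[Proposition 1.3]{KNSV}
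follows in the same way, in the sharper form given in \cite{SSV}. For
$0\le\gamma<\beta/2$, $n\ge1$ and a compact interval $J\subset[0,\infty)$,
\[
\int_{J^n}\int_{\R^n}\prod_{j=1}^n|\xi_j|^\gamma\,
\big|\E e^{i\sum_j\xi_jZ_{t_j}}\big|\,d\xi\,dt
\le C_\gamma^n\,n^{nH(1+\gamma)}|J|^{n(1-H(1+\gamma))},
\]
where $C_\gamma$ depends only on $H$ and $\gamma$. Indeed, by self-similarity we
may take $J=[a,a+n]$. Order the times and put $\eta_j=\xi_j+\dots+\xi_n$, with
$\eta_{n+1}=0$. Apply Proposition~\ref{prop:lnd} with $t_0=0$, and use
$t_1\ge t_1-a$ and $|\xi_j|\le(1+|\eta_j|)(1+|\eta_{j+1}|)$. As in \eqref{eq:w},
the left side is at most
$n!\,e^n\big(\int(1+|\zeta|)^{2\gamma}w(\zeta)\,d\zeta\big)^n\le(C_\gamma n)^n$.
\end{remark}

\end{document}
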